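\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\BB{{\mathbb B}}
\def\SS{{\mathbb S^{d-1}}}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\HHH{\mathscr H}
\def\NNN{\mathscr N}
\def\fm{\mathfrak m}
\def\eps{\varepsilon}
\def\BMO{\operatorname{BMO}}
\def\BMOH{\operatorname{BMOH}}
\def\VMOH{\operatorname{VMOH}}
\def\Bl{\mathrm{Bl}}
\def\near{\mathrm{near}}
\def\far{\mathrm{far}}

\begin{document}

\title[Sharp estimates for shifts of the Newtonian kernel]
{Sharp Jackson and Bernstein estimates for nonlinear approximation from shifts of the Newtonian kernel}
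\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider approximation of harmonic functions on the unit ball in $\RR^d$ by potentials of $n$ point masses with free poles.
The Jackson estimate of Ivanov and Petrushev in BMO is extended to a larger class of functions and, whenever that class consists of bounded functions, to the uniform norm.
A matching lower bound is proved.
The Bernstein inequality conjectured by these authors is shown to fail in every dimension.
For $d\ge3$ we prove the inequality that replaces it: the factor $n^{s/(d-1)}$ becomes $n^s$, and this is best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Potentials of finitely many point masses play for harmonic functions the part that rational functions play for holomorphic ones.
The purpose of this article is to find the exact exponents in the direct and inverse theorems for approximation by such potentials on the unit ball $B^d\subset\RR^d$.

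Denote by $\NNN_n$ the set of all functions
\begin{equation}\label{def-N}
G(x)=a_0+\sum_{j=1}^n\frac{a_j}{|x-y_j|^{d-2}}\;\;(d\ge3),\qquad
G(x)=a_0+\sum_{j=1}^n a_j\ln\frac1{|x-y_j|}\;\;(d=2),
\end{equation}
with arbitrary $a_j\in\CC$ and $|y_j|>1$.
For a harmonic function $U$ on $B^d$ let $E_n(U)_{\BMOH}$ and $E_n(U)_\infty$ be its distances to $\NNN_n$ in the harmonic BMO norm and in the uniform norm.
Throughout, $s>0$ and $1/\tau=s/(d-1)$.

Continuing their work on Hardy spaces \cite{IP2}, Ivanov and Petrushev \cite[Theorem~7.1]{IP3} proved the Jackson estimate
\begin{equation}\label{old}
E_n(U)_{\BMOH}\le cn^{-s/(d-1)}\|U\|_{B^{s\tau}_\tau(\HHH)}
\end{equation}
for the harmonic Besov spaces $B^{s\tau}_\tau(\HHH)$.
No lower bound for $E_n$ is given in \cite{IP3}.
It is conjectured there that
\begin{equation}\label{conj}
\|G\|_{B^{s\tau}_\tau(\HHH)}\le cn^{s/(d-1)}\|G\|_{\BMOH},\quad G\in\NNN_n.
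\end{equation}

Our first result (Theorem~\ref{thm:J}) strengthens both sides of \eqref{old}.
The Besov space can be replaced by the larger Triebel-Lizorkin space $F^{s\infty}_\tau(\HHH)$ for every $s>0$, and
\begin{equation}\label{new-J}
E_n(U)_\infty\le cn^{-s/(d-1)}\|U\|_{F^{s\infty}_\tau(\HHH)}\quad\hbox{if}\quad s\ge d-1.
\end{equation}
The range in \eqref{new-J} is the whole possible one, since for $s<d-1$ even $B^{s\tau}_\tau(\HHH)$ contains unbounded functions.
The rate is exact in both norms, with no logarithmic gap (Theorem~\ref{thm:lower}).

Our second result settles the conjecture.
Inequality \eqref{conj} is false for all $d\ge2$ and $s>0$ (Theorem~\ref{thm:counter}); when $d=2$ it fails already for $n=1$.
For $d\ge3$ we prove (Theorems~\ref{thm:B} and \ref{thm:counter}) that
\begin{equation}\label{new-B}
\sup_{G\in\NNN_n\setminus\{0\}}\frac{\|G\|_{B^{s\tau}_\tau(\HHH)}}{\|G\|_{\BMOH}}\sim n^s.
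\end{equation}
The upper bound yields an inverse theorem (Theorem~\ref{thm:inv}).
Thus for $d\ge3$ membership in $B^{s\tau}_\tau(\HHH)$ gives the rate $n^{-s/(d-1)}$ and is implied by any power rate faster than $n^{-s}$.
Neither exponent can be improved.
Hence these Besov spaces do not characterize the approximation spaces, and we do not offer another characterization.

\medskip\noindent
{\em Earlier work and methods.}
The models for \eqref{new-J} and \eqref{new-B} are Pekarskii's theorems on rational functions \cite{Pek1,Pek2}.
Uniform $n$-term approximation of Besov functions from refinable systems goes back to DeVore, Petrushev and Yu \cite{DPY}.
To prove \eqref{new-J} we combine the frame from \cite{IP2} with a decomposition of a tree into chains, in the spirit of \cite{CDPX} and \cite[\S7.2]{IP3}, and with a recursion of the kind used by Popov in rational approximation (see \cite{PP}).

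Nielsen \cite{N} has recently disproved analogues of \eqref{conj} in $L^p(\RR^d)$ for the Gaussian and for $(1+|x|^2)^{-N}$, by means of coalescing collinear translates.
Our counterexample for $d\ge3$ uses collinear poles too.
The main difficulty, however, is the upper bound in \eqref{new-B}, where no separation of the poles is assumed.
As in Whittaker's representation of harmonic functions, we pass to complex null directions.
There the moments of $G$ become power sums with $n+1$ terms, and these are controlled by Blaschke products.

\smallskip\noindent
{\em Outline.}
Section~\ref{s2} collects definitions and the results we quote.
The Jackson estimates are proved in Section~\ref{s3}, and the Bernstein estimate and the inverse theorem in Section~\ref{s4}.
Section~\ref{s5} contains the lower bounds.

\smallskip\noindent
{\em Notation.}
We put $D:=d-1$, so that $s\tau=D$.
Positive constants $c$ may change from line to line.
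They depend only on $d$ and on the smoothness and integrability parameters involved.
We write $a\sim b$ if $c^{-1}a\le b\le ca$.

\section{Background and preliminary estimates}\label{s2}

\subsection{Kernels on the sphere}
Let $\sigma$ and $\rho$ be the surface measure and the geodesic distance on $\SS$, and let $\omega_d:=\sigma(\SS)$.
Spherical caps are denoted by $B(\xi,r)$, Euclidean balls by $\BB(x,r)$, and the Laplace-Beltrami operator by $\Delta_0$.
Functions on $\SS$ are differentiated through their extensions $f(x/|x|)$.
We write $F*f(x):=\int_\SS F(x\cdot y)f(y)\,d\sigma(y)$.

Let $Z_k(x\cdot y)$ be the kernel of the projector onto the spherical harmonics of degree $k$.
For $d\ge3$ put $\mu:=(d-2)/2$. Then $Z_k=\frac{k+\mu}{\mu\omega_d}C_k^\mu$, where $C_k^\mu$ is the Gegenbauer polynomial.
With $[x,z]:=(1-2x\cdot z+|x|^2|z|^2)^{1/2}$ we have
\begin{equation}\label{gen}
[x,z]^{2-d}=\sum_{k\ge0}|x|^k|z|^kC_k^\mu\Big(\frac{x\cdot z}{|x||z|}\Big),\quad |x||z|<1,
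\end{equation}
and $|x-y|=|y|\,[x,y/|y|^2]$.

Suppose $\lambda\in C^\infty[0,\infty)$ is supported in $[1/4,4]$, or is supported in $[0,2]$ and equals $1$ on $[0,1]$.
For $N\ge1$ let $\Lambda_N:=\sum_k\lambda(k/N)Z_k$.
Then $|\Lambda_N^{(\nu)}(x\cdot y)|\le cN^{D+2\nu}(1+N\rho(x,y))^{-M}$ for all $\nu$ and $M$, with $c$ depending on bounds for finitely many derivatives of $\lambda$; see \cite[\S2.2]{IP2}.
The first derivatives of $y\cdot x/|x|$ are $O(\rho(x,y))$, so the chain rule gives
\begin{equation}\label{loc}
|\partial_x^\beta\Lambda_N(x\cdot y)|\le cN^{D+|\beta|}(1+N\rho(x,y))^{-M}.
\end{equation}

Let $\cM$ be the Hardy-Littlewood maximal operator on $\SS$ and $\cM_tg:=(\cM|g|^t)^{1/t}$.
A spherical polynomial $g$ of degree $\le N$ obeys Peetre's inequality $|g(y)|\le c(1+N\rho(x,y))^{D/t}\cM_tg(x)$, $t>0$; see \cite[\S5.2]{DX}.
Writing $g=\Lambda_N*g$ and using \eqref{loc}, we obtain for each fixed $c_1$
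\begin{equation}\label{peetre}
|\partial^\beta g(y)|\le cN^{|\beta|}\cM_tg(x)\quad\hbox{if}\quad\rho(x,y)\le c_1/N.
\end{equation}

\subsection{Spaces on the sphere and on the ball}
Fix $\varphi\in C^\infty$ with $\varphi\ge0$, supported in $[1/2,2]$, such that $\sum_{j\ge0}\varphi(2^{-j}u)=1$ for $u\ge1$.
Put $\Phi_0:=Z_0$ and $\Phi_j:=\sum_k\varphi(k/2^{j-1})Z_k$, $j\ge1$.
For $0<p<\infty$ we abbreviate $\cB_p:=\cB^{D/p,\,p}_p(\SS)$ and $\cF_p:=\cF^{D/p,\,\infty}_p(\SS)$, that is,
\begin{equation*}
\|f\|_{\cB_p}:=\Big(\sum_{j\ge0}2^{jD}\|\Phi_j*f\|_p^p\Big)^{1/p},\qquad
\|f\|_{\cF_p}:=\big\|\sup_{j\ge0}2^{jD/p}|\Phi_j*f|\,\big\|_p.
\end{equation*}
Clearly $\|f\|_{\cF_p}\le\|f\|_{\cB_p}$.

We identify a harmonic function with its boundary distribution.
By \cite{IP1} (see also \cite[\S3]{IP2}), $B^{s\tau}_\tau(\HHH)=\cB_\tau$ and $F^{s\infty}_\tau(\HHH)=\cF_\tau$ with equivalent quasi-norms.
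Moreover, for any integer $m>D/p$,
\begin{equation}\label{W}
\|U\|_{\cB_p}\sim\|W_U\|_{L^p(\nu)},\qquad
W_U(r,\xi):=(1-r)^m\big|(1+r\partial_r)^mU(r\xi)\big|,
\end{equation}
where $d\nu:=(1-r)^{-D-1}dr\,d\sigma(\xi)$ on $(0,1)\times\SS$.

The norm in $\BMO(\SS)$ is the modulus of the mean plus the supremum of the mean oscillations over caps.
The spaces $\BMOH$ and $\VMOH$ consist of the harmonic extensions of the functions in $\BMO$ and in its subspace VMO, the closure of $C^\infty$.
We have $\|U\|_{\BMOH}\sim\|U\|_{\BMO(\SS)}$; see \cite[\S6]{IP3}.
We shall also use the Bloch norm
\begin{equation*}
\|U\|_{\Bl}:=|U(0)|+\sup_{x\in B^d}(1-|x|)|\nabla U(x)|.
\end{equation*}
Standard interior estimates give
\begin{equation}\label{bloch}
\|U\|_{\Bl}\le c\|U\|_{\BMOH},\qquad \|W_U\|_\infty\le c\|U\|_{\Bl}.
\end{equation}

The following is \cite[Theorem 6.9]{IP2}, restated in \cite[\S3.3]{IP3}.
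We specialize it to two spaces and multiply the frame elements of level $j$ by $2^{-jD/2}$.

\begin{thm}\label{thm:frame}
Let $0<p<\tau<\infty$. There exist $\tilde n\in\mathbb N$ and a sequence $\{\theta_i\}\subset\NNN_{\tilde n}$ with the following properties.

$(a)$ Each $g\in\cB_p$ has an unconditionally convergent expansion $g=\sum\gamma_i\theta_i$ with $\|\gamma\|_{\ell^p}\le c\|g\|_{\cB_p}$.

$(b)$ $\|\sum\gamma_i\theta_i\|_{\cB_\tau}\le c\|\gamma\|_{\ell^\tau}$ for every $\gamma\in\ell^\tau$.
\end{thm}

\subsection{Bumps}
Let $m$ be even and $0<\ell\le\pi$.
We call $\phi\in C^\infty(\SS)$ an \emph{$m$-bump of size $\ell$} if it is supported in a closed cap of radius $\ell$, $\|\phi\|_\infty\le1$, and $\|\Delta_0^{m/2}\phi\|_\infty\le\ell^{-m}$.

\begin{lem}\label{lem:bump}
If $m>D/p$ and $\phi$ is an $m$-bump of size $\ell$, then
\begin{equation}\label{bump}
2^{jD/p}\|\Phi_j*\phi\|_p\le c\min\big\{(2^j\ell)^D,(2^j\ell)^{D/p-m}\big\}.
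\end{equation}
In particular, $\|\phi\|_{\cB_p}\le c$.
\end{lem}

\begin{proof}
The case $j=0$ is trivial. Let $j\ge1$, and let $\xi$ be the center of the cap.
If $2^j\ell\le1$, then \eqref{loc} gives $|\Phi_j*\phi(x)|\le c(2^j\ell)^D(1+2^j\rho(x,\xi))^{-M}$.
If $2^j\ell>1$, put $N:=2^{j-1}$ and $\lambda(u):=\varphi(u)\big(u(u+(d-2)/N)\big)^{-m/2}$.
Then $\Phi_j*\phi=N^{-m}\Lambda_N*(-\Delta_0)^{m/2}\phi$, and \eqref{loc} gives $|\Phi_j*\phi(x)|\le c(2^j\ell)^{-m}(1+\rho(x,\xi)/\ell)^{-M}$.
In both cases we take $M>D/p$ and integrate.
\end{proof}

\section{Nonlinear approximation in the uniform norm and in BMO}\label{s3}

\begin{thm}[Jackson estimate]\label{thm:J}
Let $d\ge2$, $s>0$, $1/\tau=s/(d-1)$, and $U\in F^{s\infty}_\tau(\HHH)$. Then $U\in\VMOH$ and
\begin{equation*}
E_n(U)_{\BMOH}\le cn^{-s/(d-1)}\|U\|_{F^{s\infty}_\tau(\HHH)},\quad n\ge1.
\end{equation*}
If $s\ge d-1$, then $U$ extends continuously to $\overline{B^d}$ and
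\begin{equation*}
E_n(U)_\infty\le cn^{-s/(d-1)}\|U\|_{F^{s\infty}_\tau(\HHH)},\quad n\ge1.
\end{equation*}
\end{thm}

In this section $X:=L^\infty(\SS)$ if $\tau\le1$ and $X:=\BMO(\SS)$ if $\tau>1$.
We fix $p:=\frac12\min\{\tau,1\}$ and an even $m>D/p$.

\subsection{Approximation by smoother functions}

\begin{prop}\label{prop:K}
If $\|f\|_{\cF_\tau}\le1$, then $\|f\|_X\le c$, and for every $n\ge1$ there is $g\in\cB_p$ such that
\begin{equation*}
\|f-g\|_X\le cn^{-1/\tau},\qquad\|g\|_{\cB_p}\le cn^{1/p-1/\tau}.
\end{equation*}
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to a dyadic tree.}
Put $f_j:=\Phi_j*f$ and $H_0:=\cM_{\tau/2}(\sup_j2^{js}|f_j|)$.
Then $f=\sum f_j$ and $\|H_0\|_\tau\le c$.
By a partition of unity with two terms it suffices to treat $\eta f$, where $\eta$ is smooth and vanishes near a point of $\SS$.
Let $\kappa:\RR^D\to\SS$ be the inverse of the stereographic projection from that point.

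For each $j\ge0$ take a smooth partition of unity $\{\chi_Q\}$ on $\RR^D$, indexed by the dyadic cubes of side $2^{-j}$, with $\chi_Q$ supported in $2Q$ and $|\partial^\beta\chi_Q|\le c2^{j|\beta|}$.
For $R=3Q$ put $a_R:=\chi_Q\cdot(\eta f_j)\circ\kappa$.
Then $(\eta f)\circ\kappa=\sum_Ra_R$.

Bisecting the sides of a cube $3Q$ produces $2^D$ cubes of the same form, and each $3Q$ with $j\ge1$ arises in this way from exactly one cube (cf.\ \cite{LN}).
So the cubes $R$ form a union of dyadic trees $\cD(R_0)$, and only boundedly many roots $R_0$ meet the support of $\eta\circ\kappa$.
It suffices to treat
\begin{equation*}
F:=\sum_{R\in\cD(R_0)}a_R
\end{equation*}
for one such root. The estimates below show that this series converges absolutely in $L^1$.
On $3R_0$ the map $\kappa$ is bi-Lipschitz, and we use it to identify functions supported there with functions on $\SS$.

Let $H$ be a fixed multiple of $H_0^\tau\circ\kappa$, chosen so that the measure $\fm(E):=\int_EH$ satisfies $\fm(R_0)\le1$.
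Write $\ell(R)$ for the side length of $R$.
Since $s\tau=D$, \eqref{peetre} yields
\begin{equation}\label{atom}
|\partial^\beta a_R|\le c\,h_R\,\ell(R)^{-|\beta|},\quad|\beta|\le m,\qquad\hbox{where}\quad h_R:=\big(|R|\inf_RH\big)^{1/\tau}.
\end{equation}
Observe that
\begin{equation}\label{ring}
h_R^\tau\le\fm(R),\qquad h_R^\tau\le2\fm(R\setminus R')\quad\hbox{for every child $R'$ of $R$.}
\end{equation}

\emph{Step 2: Selection of cubes.}
For $\lambda>0$ the set $\cT_\lambda:=\{R:\fm(R)>\lambda\}$ is a finite tree, possibly empty.
It has at most $1/\lambda$ leaves and hence at most $1/\lambda$ branching nodes.
We call its other nodes \emph{simple}.
A simple node $R$ has exactly one child $R'$ in $\cT_\lambda$, and the corresponding sets $R\setminus R'$ are pairwise disjoint.
By \eqref{ring}, $\#\{R:h_R^\tau>\lambda\}\le4/\lambda$. Therefore
\begin{equation}\label{weak}
\hbox{the $k$-th largest of the numbers $h_R$ is at most $(4/k)^{1/\tau}$.}
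\end{equation}

Now let $\cT:=\cT_{1/n}$.
Its simple nodes form at most $2n$ maximal chains.
Go down each chain adding up the numbers $\fm(R\setminus R')$.
Whenever the running sum exceeds $1/n$, mark the current node and reset the sum to zero.
At most $n$ nodes get marked.
Let $\Lambda$ consist of the leaves, the branching nodes and the marked nodes, so that $\#\Lambda\le3n$.
The set $\cT\setminus\Lambda$ splits into at most $3n$ blocks $\cC=\{R_1\supset\dots\supset R_k\}$ of consecutive simple nodes with $\sum_{R\in\cC}\fm(R\setminus R')\le1/n$.
In particular, $h_R\le(2/n)^{1/\tau}$ for all $R\notin\Lambda$.

Put $g_0:=\sum_{R\in\Lambda}a_R$.
By \eqref{atom}, each $a_R$ is at most $ch_R$ times an $m$-bump.
Since $p<1$, Lemma~\ref{lem:bump} and \eqref{weak} give
\begin{equation*}
\|g_0\|_{\cB_p}^p\le c\sum_{k\le3n}k^{-p/\tau}\le cn^{1-p/\tau}.
\end{equation*}

\emph{Step 3: The case $\tau\le1$.}
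For a block $\cC=\{R_1\supset\dots\supset R_k\}$, \eqref{ring} gives
$\sum_{R\in\cC}h_R\le(\sum_{R\in\cC}h_R^\tau)^{1/\tau}\le(2/n)^{1/\tau}$.
Hence $a_\cC:=\sum_{R\in\cC}a_R$ satisfies $|\partial^\beta a_\cC|\le cn^{-1/\tau}\ell(R_k)^{-|\beta|}$ for $|\beta|\le m$.
Let $\eta_\cC$ be a standard cutoff function equal to $1$ on $R_k$ and supported in $3R_k$.
Then $\eta_\cC a_\cC$ is at most $cn^{-1/\tau}$ times an $m$-bump, and
\begin{equation*}
g:=g_0+\sum_\cC\eta_\cC a_\cC\quad\hbox{satisfies}\quad\|g\|_{\cB_p}^p\le cn^{1-p/\tau}.
\end{equation*}
We have $F-g=\sum_\cC(1-\eta_\cC)a_\cC+\sum_{R\notin\cT}a_R$.
The terms of the first sum are bounded by $cn^{-1/\tau}$ and vanish outside the pairwise disjoint sets $R_1\setminus R_k$.
The cubes $R\notin\cT$ containing a given point form a chain whose largest member has $\fm$-measure at most $1/n$.
By \eqref{ring} their $h_R$ add up to at most $(2/n)^{1/\tau}$.
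Thus $\|F-g\|_\infty\le cn^{-1/\tau}$.

\emph{Step 4: The case $\tau>1$.}
Take $g:=g_0$. We claim that
\begin{equation}\label{carl}
\sum_{R\subset P,\,R\notin\Lambda}h_R|R|\le cn^{-1/\tau}|P|,\quad P\in\cD(R_0).
\end{equation}
For the simple nodes this follows from $|R|\le2|R\setminus R'|$ and the disjointness of these sets.
If $P'\subset P$ is a maximal subcube not in $\cT$, then H\"older's inequality gives
\begin{equation*}
\sum_{R\subset P'}h_R|R|\le\sum_{j\ge0}(2^{-jD}|P'|)^{1/\tau}\int_{P'}H^{1/\tau}\le c|P'|\,\fm(P')^{1/\tau}\le cn^{-1/\tau}|P'|.
\end{equation*}
Summing over the disjoint cubes $P'$ proves \eqref{carl}.
In particular, $\|F-g\|_1\le cn^{-1/\tau}$.

Let $B$ be a cap of radius $r$.
The cubes with $\ell(R)\le r$ that meet $B$ lie in boundedly many cubes $P$ with $\ell(P)\le r$.
By \eqref{carl} they contribute at most $cn^{-1/\tau}r^D$ to the norm of $F-g$ in $L^1(B)$.
Of each larger size only boundedly many cubes meet $B$, and for $R\notin\Lambda$ the oscillation of $a_R$ on $B$ is at most $cn^{-1/\tau}r/\ell(R)$.
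Hence $\|F-g\|_{\BMO}\le cn^{-1/\tau}$.

Finally, for $n=1$ the tree $\cT$ is empty and $g=0$ in both cases. This gives $\|F\|_X\le c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:J}}
Let $\NNN_0$ be the set of constants and
\begin{equation*}
e(k):=\sup_{\|f\|_{\cF_\tau}\le1}\;\inf_{G\in\NNN_k}\|f-G\|_X.
\end{equation*}
By Proposition~\ref{prop:K}, $e(0)\le c$.
Given $f$ with $\|f\|_{\cF_\tau}\le1$ and $n\ge1$, take $g$ from that proposition and expand it as $g=\sum\gamma_i\theta_i$ by Theorem~\ref{thm:frame}.
Let $G\in\NNN_{\tilde nLn}$ be the sum of the $Ln$ terms with the largest $|\gamma_i|$.
The remaining coefficients have $\ell^\tau$-norm at most $(Ln)^{1/\tau-1/p}\|\gamma\|_{\ell^p}\le cL^{1/\tau-1/p}$.
We can therefore fix an integer $L$, depending only on $d$ and $s$, so that
\begin{equation*}
\|g-G\|_{\cF_\tau}\le\|g-G\|_{\cB_\tau}\le4^{-1/\tau}.
\end{equation*}
Approximating $g-G$ in turn from $\NNN_k$, we arrive at
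\begin{equation*}
e(\tilde nLn+k)\le cn^{-1/\tau}+4^{-1/\tau}e(k),\quad n\ge1,\;k\ge0.
\end{equation*}
For $n_i:=\tilde nL(2^i-1)$ this reads $e(n_{i+1})\le c2^{-i/\tau}+4^{-1/\tau}e(n_i)$.
By induction $e(n_i)\le c2^{-i/\tau}$, and by monotonicity $e(n)\le cn^{-1/\tau}$.

In particular, $f$ is a limit of smooth functions in $X$.
The theorem follows by harmonic extension, because $\|\cdot\|_{\BMO}\le c\|\cdot\|_\infty$.
\qed

\section{The Bernstein estimate}\label{s4}

In this section $d\ge3$.
We write $|\nabla^mG|$ for the Euclidean norm of the tensor of all derivatives of order $m$ of $G$ in $\RR^d$.

\begin{thm}[Bernstein estimate]\label{thm:B}
Let $d\ge3$, $s>0$, and $1/\tau=s/(d-1)$. Then
\begin{equation*}
\|G\|_{B^{s\tau}_\tau(\HHH)}\le cn^s\|G\|_{\Bl}\le cn^s\|G\|_{\BMOH},\quad G\in\NNN_n.
\end{equation*}
\end{thm}

We shall deduce this from an inequality on the boundary.

\begin{thm}\label{thm:grad}
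Let $d\ge3$ and $m\ge1$. Then
\begin{equation*}
\big\|\,|\nabla^mG|\,\big\|_{L^{(d-1)/m}(\SS)}\le cn^m\|G\|_{\Bl},\quad G\in\NNN_n.
\end{equation*}
\end{thm}

\subsection{Clusters of poles}
The first lemma continues a potential beyond the ball, given only a bound inside it.

\begin{lem}\label{lem:cluster}
Let $\xi\in\SS$ and $0<\eps\le\min\{1/N,1/16\}$, and let each of $z_1,\dots,z_N\in B^d$ lie within distance $\eps$ of $\xi$ or of $-\xi$.
Assume that $V(u)=\sum_j\gamma_j[u,z_j]^{2-d}$ satisfies $|V(u)|\le(1-|u|)^{1-d}$ in $B^d$.
Let $V^+$ be the part of this sum with $z_j$ near $\xi$. Then
\begin{equation*}
|V^+(u)|\le cM|u-\xi|^{2-d}\quad\hbox{for all $u\in\RR^d$ with $|u-\xi|\ge16\eps$,}
\end{equation*}
where $M:=\eps^{-2d-2}\exp\big(c\,\eps^{-1}\sum_j(1-|z_j|)\big)$.
\end{lem}

\begin{proof}
Below $\sum^+$ runs over the $z_j$ near $\xi$, and the dot product is bilinear on $\CC^d$.

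\emph{Step 1: Power sums.}
Let $\omega\perp\xi$ be a unit vector, $\zeta:=\xi+i\omega$, and $p_j:=\zeta\cdot z_j$.
For real $v$ we have $|\xi\cdot v|\le|\zeta\cdot v|\le|v|$.
Hence $|p_j|<1$, each $p_j$ is within $\eps$ of $1$ or of $-1$ according to the position of $z_j$, and
\begin{equation}\label{pj}
1-|p_j|^2\le2(1-|z_j|)+\eps^2.
\end{equation}
Since $\zeta\cdot\zeta=0$, the polynomial $(\zeta\cdot u)^k$ is harmonic. So \eqref{gen} gives
\begin{equation*}
\sum_j\gamma_jp_j^k=\frac{k+\mu}{\mu\omega_d}\,r^{-k}\int_\SS(\zeta\cdot u)^kV(ru)\,d\sigma(u),\quad0<r<1.
\end{equation*}
With $r=1-1/(k+2)$ we get $|\sum_j\gamma_jp_j^k|\le c(k+1)^d$.
Expanding at infinity, we see that
\begin{equation*}
f(w):=\sum_j\frac{\gamma_j}{w-p_j}\quad\hbox{satisfies}\quad|f(w)|\le c\eps^{-2d-2}\quad\hbox{for}\quad|w|\ge R:=1+\eps^2.
\end{equation*}

Let $\Pi(w):=\prod_jR(w-p_j)/(R^2-\bar p_jw)$.
The function $f\Pi$ is holomorphic for $|w|\le R$, and $|\Pi|=1$ for $|w|=R$.
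Thus $|f\Pi|\le c\eps^{-2d-2}$ in this disc.
If $|w-1|=2\eps$ and $|w|\le R$, then $|w-p_j|\ge\eps$ and $R^2-|w|^2\le c\eps$. By \eqref{pj} and $N\eps\le1$,
\begin{equation*}
|\Pi(w)|^{-2}=\prod_j\Big(1+\frac{(R^2-|w|^2)(R^2-|p_j|^2)}{R^2|w-p_j|^2}\Big)
\le\exp\Big(c+\frac c\eps\sum_j(1-|z_j|)\Big).
\end{equation*}
Therefore $|f|\le cM$ on the whole circle $|w-1|=2\eps$.
Define the homogeneous polynomials $Q_l(\zeta):=\sum^+\gamma_j(\zeta\cdot(z_j-\xi))^l$ on $\CC^d$.
Integrating $f(w)(w-1)^l$ over the circle, we obtain
\begin{equation}\label{Ql}
|Q_l(\xi+i\omega)|\le cM(2\eps)^l,\quad l\ge0,
\end{equation}
for all unit vectors $\omega\perp\xi$, with $c$ independent of $l$.

\emph{Step 2: Other null vectors.}
Let $\zeta=\theta+i\eta$ with orthonormal $\theta,\eta\in\RR^d$.
Assume first that $t:=\zeta\cdot\xi\ne0$.
Then $\zeta=t(\xi+i\omega)$, where $\omega\in\CC^d$, $\omega\cdot\xi=0$ and $\omega\cdot\omega=1$.
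Thus $\omega=\omega'\cosh a+i\omega''\sinh a$ with $a\ge0$ and real orthonormal $\omega',\omega''\perp\xi$.
Comparing norms gives $|t|\cosh a=1$.

By \eqref{Ql}, the trigonometric polynomial $\phi\mapsto Q_l(\xi+i(\omega'\cos\phi+\omega''\sin\phi))$, of degree at most $l$, is bounded by $cM(2\eps)^l$ on $\RR$.
At $\phi=ia$ it is therefore bounded by $cM(2\eps)^le^{la}$.
Since $|t|e^a\le2$,
\begin{equation}\label{Ql2}
|Q_l(\theta+i\eta)|\le cM(4\eps)^l.
\end{equation}
By continuity this also holds when $t=0$.

\emph{Step 3: Multipole expansion.}
By Laplace's formula, $|x|^lC_l^\mu(\theta\cdot x/|x|)$ is $C_l^\mu(1)$ times the average of $((\theta+i\eta)\cdot x)^l$ over the unit vectors $\eta\perp\theta$.
Let $v=\xi+r\theta$ with $r\ge8\eps$, and expand $|v-z_j|^{2-d}=r^{2-d}[\theta/r,z_j-\xi]^{2-d}$ by \eqref{gen}.
Using \eqref{Ql2} we get
\begin{equation*}
\Big|\sum\nolimits^+\gamma_j|v-z_j|^{2-d}\Big|\le cMr^{2-d}\sum_{l\ge0}C_l^\mu(1)2^{-l}\le cM|v-\xi|^{2-d}.
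\end{equation*}
Now take $v=u/|u|^2$, $u\ne0$. Then $[u,z_j]=|u||v-z_j|$ and $|u-\xi|=|u||v-\xi|$.
Also, $|u-\xi|\ge16\eps$ implies $|u-\xi|\ge8\eps(1+|u-\xi|)\ge8\eps|u|$, that is, $r\ge8\eps$.
This proves the lemma, the case $u=0$ following by continuity.
\end{proof}

From here until the end of \S\ref{s4_3} we fix $G\in\NNN_n$ with $\|G\|_{\Bl}\le1$ and poles $Y=\{y_1,\dots,y_n\}$.
We put
\begin{equation*}
\eps:=\frac1{200n},\qquad b_j(x):=\frac{|y_j|^2-1}{|x-y_j|^2},\qquad b(x):=\sum_{j=1}^nb_j(x),\quad x\in\SS.
\end{equation*}
Note that $b_j(x)\le1+2/|x-y_j|$.
If $\delta_j:=|y_j|-1\le1$, then also $b_j(x)\le c\delta_j(\delta_j+\rho(x,y_j/|y_j|))^{-2}$.
Hence $\|b_j\|_{L^D(\SS)}\le c$ in all cases, and
\begin{equation}\label{b}
\|b\|_{L^D(\SS)}\le cn.
\end{equation}

\begin{lem}\label{lem:split}
Let $\xi\in\SS$ and $0<h\le\eps$.
Assume that each pole is either \emph{near}, meaning $|y_j-\xi|\le\eps h$, or \emph{far}, meaning $|y_j-\xi|\ge h/\eps$.
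Write accordingly $G=G_\near+G_\far$, with $a_0$ included in $G_\far$, and put
\begin{equation*}
M:=n^{2d+2}\exp\Big(cnh\sum_\far b_j(\xi)+\frac{cn}h\sum_\near|y_j-\xi|\Big).
\end{equation*}
Then there is $A\in\CC$ such that
\begin{alignat}{2}
|G_\far(x)-A|&\le cM,&\qquad&|x-\xi|\le2nh,\label{far}\\
|G_\near(x)|&\le cM(h/|x-\xi|)^{d-2},&&|x-\xi|\ge h.\label{near}
\end{alignat}
\end{lem}

\begin{proof}
Let $q:=(1+h)\xi$ and $\lambda:=|q|^2-1\in[2h,3h]$.
The inversion $I(x):=q+\lambda(x-q)/|x-q|^2$ is an involution with $I(\xi)=-\xi$, and
\begin{equation}\label{inv}
|I(x)-I(y)|=\frac{\lambda|x-y|}{|x-q||y-q|},\qquad|I(x)|^2-1=\frac{\lambda(|x|^2-1)}{|x-q|^2}.
\end{equation}
In particular, $I$ maps $B^d$ onto itself.
Put $A:=G(I(0))$, $y_0':=q$, $y_j':=I(y_j)$ for $j\ge1$, and $z_j:=y_j'/|y_j'|^2$.
By \eqref{inv}, term by term,
\begin{equation*}
V(u):=|u-q|^{2-d}\big(G(I(u))-A\big)=\sum_{j=0}^n\gamma_j[u,z_j]^{2-d}
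\end{equation*}
with some $\gamma_j\in\CC$.
In $B^d$ we have
\begin{equation*}
(1-|u|^2)|\nabla(G\circ I)(u)|=(1-|I(u)|^2)|\nabla G(I(u))|\le2.
\end{equation*}
Since $|u-q|\ge1-|u|$, it follows that $|V(u)|\le2(1-|u|)^{1-d}$.

We next locate the points $z_j$, using $|z_j\mp\xi|\le|y_j'\mp\xi|$, $1-|z_j|\le|y_j'|^2-1$, and \eqref{inv}.
For $j=0$ we have $|z_0-\xi|=1-|z_0|\le h$.
For a far pole $|y_j-q|\ge|y_j-\xi|/2$, whence $|z_j-\xi|\le7\eps$ and $1-|z_j|\le12hb_j(\xi)$.
For a near pole $|y_j-q|\ge h/2$, whence $1-|z_j|\le|z_j+\xi|\le6|y_j-\xi|/h\le6\eps$.

So Lemma~\ref{lem:cluster} applies to $V/2$ with $N=n+1$ and with $7\eps$ in place of $\eps$, both at $\xi$ and at $-\xi$.
With $u=I(x)$ it gives
\begin{alignat*}{2}
|G_\far(x)-A|&\le cM\big(|u-q|/|u-\xi|\big)^{d-2}&\quad&\hbox{if}\quad|u-\xi|\ge112\eps,\\
|G_\near(x)|&\le cM\big(|u-q|/|u+\xi|\big)^{d-2}&&\hbox{if}\quad|u+\xi|\ge112\eps.
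\end{alignat*}
If $|x-\xi|\le2nh$, then $|u-q|=\lambda/|x-q|\ge2/(3n)>133\eps$.
Hence $|u-\xi|\ge112\eps$ and $|u-q|\le2|u-\xi|$, which gives \eqref{far}.
If $|x-\xi|\ge h$, then $|u+\xi|=\lambda|x-\xi|/(h|x-q|)\ge1$ and $|u-q|/|u+\xi|=h/|x-\xi|$, which gives \eqref{near}.
The point $x=q$ is covered by continuity.
\end{proof}

\subsection{Pointwise estimates}
We need Bernstein's inequality for a harmonic polynomial $P$ of degree at most $L$ (cf.\ \cite{Sz}):
\begin{equation}\label{poly}
\|\nabla P\|\le c_1L\|P\|,\quad c_1=c_1(d)\ge1,
\end{equation}
where $\|\cdot\|$ is the maximum over $\overline{B^d}$.
Here is a short proof.
On great circles $P$ is a trigonometric polynomial of degree at most $L$.
This bounds the tangential derivatives.
It also gives $|2P(\xi)-P(y)-P(\tilde y)|\le\min\{4,L^2\rho(y,\xi)^2\}\|P\|$, where $\tilde y$ is the reflection of $y\in\SS$ in the axis through $\xi$.
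The Poisson kernel at $r\xi$ is at most $c(1-r)\rho(y,\xi)^{-d}$, so
\begin{equation*}
|\partial_rP(\xi)|\le c\|P\|\int_0^\pi\min\{1,L^2t^2\}\,t^{-2}dt\le cL\|P\|.
\end{equation*}
The maximum principle completes the proof of \eqref{poly}.

\begin{lem}\label{lem:point}
Let $\xi\in\SS$, $m\ge1$, and $\delta:=\min\{1,\operatorname{dist}(\xi,Y)\}$. Then
\begin{equation*}
|\nabla^mG(\xi)|\le c\Big(b(\xi)+\frac{\ln(n+1)}\delta\Big)^m.
\end{equation*}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:split} with $h=\eps\delta$, so that all poles are far.
We obtain $|G-A|\le e^L$ on $\BB(\xi,\delta/100)$ for some integer $L$ with $1\le L\le c(\ln(n+1)+\delta b(\xi))$.
We now truncate a Taylor series, much as in \cite{DM}.

Put $\ell:=\delta/2000$ and $g(u):=G((1-\ell)\xi+\ell u)-A$.
This function is harmonic and bounded by $e^L$ for $|u|<19$, and $(1-|u|)|\nabla g(u)|\le1$ for $|u|<1$.
Let $v$ be a first order derivative of $g$.
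Its homogeneous components obey $|v_k(u)|\le c(k+1)^d(|u|/18)^ke^L$.
Hence $P:=\sum_{k\le L}v_k$ satisfies $|v-P|\le ce^L5^{-L}\le c$ for $|u|\le2$.

It follows that $|P|\le cL$ on the sphere $|u|=1-1/(2c_1L)$.
By \eqref{poly}, $\|P\|\le cL+\frac12\|P\|$, so $\|P\|\le cL$.
Repeated use of \eqref{poly} for $P$, together with interior estimates for $v-P$, gives $|\nabla^{m-1}v(\xi)|\le cL^m$.
Thus $|\nabla^mG(\xi)|\le c(L/\ell)^m$.
\end{proof}

Lemma~\ref{lem:point} alone is not enough, because $\int\delta^{-D}d\sigma$ is unbounded as the poles approach the sphere.
The next lemma shows that long ranges of scales without poles contribute little.
It has no analogue for $d=2$.

\begin{lem}\label{lem:gap}
Let $\xi,x\in\SS$, $t:=|x-\xi|>0$, and $2\eps^{-2}\le T\le1/t$.
If no pole satisfies $t/T<|y_j-\xi|<Tt$, then
\begin{equation*}
t^m|\nabla^mG(x)|\le cn^{2d+4}/T,\quad m\ge1.
\end{equation*}
\end{lem}

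\begin{proof}
Put $h_1:=t/(\eps^2T)$ and $h_2:=\eps^2Tt$. Then $2h_1\le t\le h_2/2$ and $h_2\le\eps^2$.
For either value $h$, the poles inside the annulus satisfy $|y_j-\xi|\le\eps^2h$.
Those outside it satisfy $|y_j-\xi|\ge h/\eps^2$, and so $hb_j(\xi)\le3\eps^2$.
Thus Lemma~\ref{lem:split} applies for both values of $h$, with the same splitting and with $M\le cn^{2d+2}$.

By \eqref{near} with $h=h_1$, and since $d\ge3$, we have $|G_\near|\le cMh_1/t$ on $\BB(x,t/2)$.
By \eqref{far} with $h=h_2$, we have $|G_\far-A|\le cM$ on $\BB(x,h_2/2)$.
Interior estimates now give $t^m|\nabla^mG(x)|\le cM(h_1/t+t/h_2)\le cM/(\eps^2T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grad}}\label{s4_3}
Let $\hat Y:=\{y/|y|:y\in Y\}$ and $E:=Y\cup\hat Y\cup\{0\}$.
For $x\in\SS\setminus\hat Y$ let $\xi=\xi(x)$ be a nearest point of $\hat Y$, and put
\begin{equation*}
t(x):=|x-\xi|,\qquad
T(x):=\min_{y\in E\setminus\{\xi\}}\max\Big\{\frac{|y-\xi|}{t(x)},\frac{t(x)}{|y-\xi|}\Big\}.
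\end{equation*}
Since $|x-y|\ge|x-y/|y||$ for $|y|>1$, we have $\min\{1,\operatorname{dist}(x,Y)\}\ge t(x)/2$.
Since $0\in E$ and $t(x)\le2$, the inequality $T(x)>2$ implies $T(x)\le1/t(x)$.

The following count is of the type familiar from well-separated pair decompositions \cite{CK}.

\begin{lem}\label{lem:count}
For every $T\ge1$ we have $\displaystyle\int_{\{T(x)\le T\}}t(x)^{-D}d\sigma(x)\le cn\ln(2T)$.
\end{lem}

\begin{proof}
Let $P(r)$ be the largest cardinality of an $r$-separated subset of $E$.
This is a nonincreasing function with values in $[1,2n+1]$.
For $r>0$ put $A_r:=\{x:T(x)\le T,\;r\le t(x)<2r\}$, and let $\Xi$ be a maximal $r$-separated subset of $\{\xi(x):x\in A_r\}$.
Then $\sigma(A_r)\le cr^D\#\Xi$.
Each $\xi\in\Xi$ has a partner $\xi'\in E$ with $r/T\le|\xi-\xi'|\le2Tr$.

Take an $8Tr$-separated set $F\subset E$ with $\#F=P(8Tr)$, and enlarge it to a maximal $r/(4T)$-separated set $F'\subset E$.
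For $y\in E$ choose $\pi(y)\in F'$ with $|y-\pi(y)|<r/(4T)$.
The map $\pi$ is injective on $\Xi$.
If $\xi\in\Xi$ and $\pi(\xi)\in F$, then $0<|\pi(\xi)-\pi(\xi')|<3Tr$.
In that case $\pi(\xi')$ lies in $F'\setminus F$ and determines $\pi(\xi)$.
Consequently,
\begin{equation*}
\#\Xi\le2\#(F'\setminus F)\le2\big(P(r/(4T))-P(8Tr)\big).
\end{equation*}
The integral in the lemma is therefore at most
\begin{equation*}
c\int_0^\infty\frac{\sigma(A_r)}{r^D}\frac{dr}r\le c\int_0^\infty\big(P(r/(4T))-P(8Tr)\big)\frac{dr}r\le cn\ln(32T^2).\qedhere
\end{equation*}
\end{proof}

We can now finish the proof. Put $T_0:=(200n)^{4d+8}$.
By Lemmas~\ref{lem:point} and \ref{lem:count} and by \eqref{b},
\begin{equation*}
\int_{\{T(x)\le T_0\}}|\nabla^mG|^{D/m}d\sigma\le cn^D+cn\ln^{D+1}(n+1)\le cn^D,
\end{equation*}
because $D\ge2$.
If $T(x)>T_0$, then Lemma~\ref{lem:gap} gives $t(x)^m|\nabla^mG(x)|\le cT(x)^{-1/2}$.
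Applying Lemma~\ref{lem:count} to the sets where $2^i<T(x)\le2^{i+1}$, we get
\begin{equation*}
\int_{\{T(x)>T_0\}}|\nabla^mG|^{D/m}d\sigma\le cn\sum_{i\ge0}(i+2)2^{-iD/(2m)}\le cn.
\end{equation*}
This proves Theorem~\ref{thm:grad}.
\qed

\subsection{Proof of Theorem~\ref{thm:B}}
We may assume that $G$ is real-valued and $\|G\|_{\Bl}\le1$.
Fix an integer $m>s$ and put $S(\xi):=\sup_{0\le r\le1}|\nabla^mG(r\xi)|$.
By a theorem of Calder\'on and Zygmund \cite{CZ}, $|\nabla^mG|^t$ is subharmonic for $t=(d-2)/(m+d-2)$.
It is therefore majorized by the Poisson integral of its boundary values, and so $S\le c\cM_t(|\nabla^mG|)$.
Since $t<D/m$, the maximal inequality and Theorem~\ref{thm:grad} give $\int_\SS S^{D/m}d\sigma\le cn^D$.

Integration along radii shows that the derivatives of $G$ of order at most $m$ at $r\xi$ are bounded by $c(1+S(\xi))$.
Together with \eqref{bloch} this gives $W_G(r,\xi)\le c\min\{1,(1-r)^m(1+S(\xi))\}$.
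As $m\tau>D$, \eqref{W} yields
\begin{align*}
\|G\|_{\cB_\tau}^\tau&\le c\int_\SS\int_0^\infty\min\{1,u^m(1+S)\}^\tau\frac{du}{u^{D+1}}\,d\sigma\\
&\le c\int_\SS(1+S)^{D/m}d\sigma\le cn^D=cn^{s\tau}.
\end{align*}
The second inequality in the theorem is \eqref{bloch}.
\qed

\subsection{Inverse estimate}

\begin{thm}\label{thm:inv}
Let $d\ge3$, $s>0$, and $1/\tau=s/(d-1)$. For every $U\in\BMOH$,
\begin{equation*}
\|U\|_{B^{s\tau}_\tau(\HHH)}\le c\|U\|_{\BMOH}+c\Big(\sum_{n\ge1}\frac1n\big(n^sE_n(U)_{\BMOH}\big)^\tau\Big)^{1/\tau}.
\end{equation*}
\end{thm}

\begin{proof}
Let $\|U\|_{\BMOH}=1$ and $p:=\frac12\min\{\tau,1\}$, and use \eqref{W} with $m>D/p$.
Choose $G_k\in\NNN_{2^k}$ with
$\|U-G_k\|_{\BMOH}\le\epsilon_k:=E_{2^k}(U)_{\BMOH}+2^{-k(s+1)}$, and put $G_{-1}:=0$, $\epsilon_{-1}:=2$.
Theorem~\ref{thm:B} for $\cB_p$, applied to the differences $G_i-G_{i-1}$, gives
$\|W_{G_k}\|_{L^p(\nu)}^p\le c\sum_{i=0}^k2^{iD}\epsilon_{i-1}^p$.
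By \eqref{bloch}, $W_U\le c\epsilon_k+W_{G_k}$.
So the decreasing rearrangement $W^*$ of $W_U$ with respect to $\nu$ satisfies $W^*\le c$ and
\begin{equation*}
W^*(2^{kD})\le c\Big(\sum_{i=0}^k2^{(i-k)D}\epsilon_{i-1}^p\Big)^{1/p}.
\end{equation*}
Since $p<\tau$, the discrete Hardy inequality gives $\int_0^\infty(W^*)^\tau\le c\sum_{i\ge0}2^{iD}\epsilon_{i-1}^\tau$.
In view of \eqref{W}, this is the asserted estimate.
\end{proof}

\section{Sharpness of the estimates}\label{s5}

\subsection{Lower bound for the rate of approximation}

\begin{thm}\label{thm:lower}
Let $d\ge2$, $s>0$, and $1/\tau=s/(d-1)$. Then
\begin{equation*}
\sup\big\{E_n(U)_{\BMOH}:\|U\|_{B^{s\tau}_\tau(\HHH)}\le1\big\}\sim n^{-s/(d-1)}.
\end{equation*}
The same is true with $F^{s\infty}_\tau(\HHH)$ in place of $B^{s\tau}_\tau(\HHH)$ and, if $s\ge d-1$, with $E_n(U)_\infty$ in place of $E_n(U)_{\BMOH}$.
If $s<d-1$, then $B^{s\tau}_\tau(\HHH)$ contains unbounded functions.
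\end{thm}

\begin{proof}
By Theorem~\ref{thm:J}, only the lower bound for $\cB_\tau$ in $\BMO$ and the last statement need proof.
Fix a smooth $\psi$ with $0\le\psi\le1$, $\psi=1$ on $[0,1/4]$, and $\psi=0$ on $[1/2,\infty)$.
For $0<t\le1$ the function $\phi_{\xi,t}(x):=\psi(\rho(x,\xi)/t)$ is a bounded multiple of an $m$-bump of size $t$, for any fixed even $m$.
Its mean oscillation over $B(\xi,t)$ is at least some $c_0=c_0(d)>0$.

Choose $\delta=\delta(n)\le1$ and points $\xi_0,\dots,\xi_n\in\SS$ at mutual Euclidean distances at least $4\delta$.
For $t\le\delta$ let $f:=\sum_i\phi_{\xi_i,t}$, so that $0\le f\le1$.
We have $\|f\|_{\cB_\tau}^\tau\le cn$.
For $\tau\le1$ this follows from Lemma~\ref{lem:bump}, and for $\tau>1$ from $\|f\|_{\cB_\tau}^\tau\le c\|f\|_\infty^{\tau-1}\|f\|_{\cB_1}$.

Let $G\in\NNN_n$ with $\|f-G\|_{\BMO}\le1$. Then $\|G\|_{\Bl}\le c$.
One of the $n+1$ disjoint balls $\BB(\xi_i,2\delta)$ contains no pole.
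We claim that $|\nabla G|\le C(n)$ on the corresponding cap $B(\xi_i,t)$, with $C(n)$ independent of $G$ and $t$.

For $d\ge3$ this follows from Lemma~\ref{lem:point}.
For $d=2$ identify $\RR^2$ with $\CC$ and write $\partial_zG=P/Q$, where $Q(z)=\prod_j(1-z/y_j)$ and $\deg P<n$.
Then $|P|\le c2^n$ for $|z|\le1/2$, and hence $|P|\le c4^n$ for $|z|\le1$.
On the cap $|Q|\ge(\delta/2)^n$.
The same argument applies to $\partial_{\bar z}G$, and the claim follows.

If $t$ is small enough in terms of $n$, the mean oscillation of $G$ over the cap is thus at most $c_0/2$.
So $\|f-G\|_{\BMO}\ge\min\{1,c_0/2\}$ for all $G\in\NNN_n$.
Dividing $f$ by $cn^{1/\tau}$ gives the lower bound.

Finally, let $\tau>1$.
The function $f:=\sum_{k\ge1}k^{-1}\phi_{\xi,2^{-k}}$ is unbounded near $\xi$.
By \eqref{bump}, $2^{js}\|\Phi_j*f\|_\tau\le c\sum_kk^{-1}2^{-\alpha|j-k|}$ for some $\alpha>0$.
This sequence is in $\ell^\tau$, so $f\in\cB_\tau$.
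\end{proof}

\subsection{Lower bounds in the Bernstein inequality}

\begin{thm}\label{thm:counter}
$(a)$ Let $d\ge3$, $s>0$, and $0<p<\infty$. For every $n\ge1$ there is $G\in\NNN_n$ with
\begin{equation*}
\|G\|_{L^\infty(B^d)}\le2\quad\hbox{and}\quad\|G\|_{B^{sp}_p(\HHH)}\ge cn^s.
\end{equation*}

$(b)$ If $d=2$, $s>0$, and $\tau=1/s$, then $\|G\|_{B^{s\tau}_\tau(\HHH)}/\|G\|_{\BMOH}$ is unbounded on $\NNN_1\setminus\{0\}$.
\end{thm}

\begin{proof}
(a) Let $f(x):=\cos(n\arccos x_1)=\sum_{k\le n}\beta_kC_k^\mu(x_1)$, $x\in\SS$.
Comparing leading coefficients gives $\beta_n=n!\,\Gamma(\mu)/(2\Gamma(n+\mu))\sim n^{1-\mu}$.
Also, $\int_\SS C_n^\mu(x_1)^2d\sigma=\frac{\mu\omega_d}{n+\mu}C_n^\mu(1)\sim n^{2\mu-2}$.
Hence $\|Z_n*f\|_2\sim1$.

Choose $j$ with $\varphi(n/2^{j-1})\ge1/2$, so that $2^j\sim n$.
Then $\|\Phi_j*f\|_2$ is bounded from below, while $\|\Phi_j*f\|_\infty$ is bounded from above by \eqref{loc}.
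By H\"older's inequality, $\|\Phi_j*f\|_p\ge c$.

Let $e_1$ be the first coordinate vector. For $0<h<1/(2n)$ put
\begin{equation*}
G_h(x):=\sum_{i=0}^n\gamma_i[x,ihe_1]^{2-d},\quad\hbox{where}\quad\sum_{i=0}^n\gamma_i(ih)^k=\beta_k,\quad0\le k\le n.
\end{equation*}
The term with $i=0$ is constant, so $G_h\in\NNN_n$.
The Vandermonde system gives $\gamma_i=O(h^{-n})$ for fixed $n$.
By \eqref{gen}, $G_h\to f$ uniformly on $\SS$ as $h\to0$.
For small $h$ we therefore have $\|G_h\|_\infty\le2$ and $2^{js}\|\Phi_j*G_h\|_p\ge cn^s$.
By \cite{IP1} the last quantity is at most $c\|G_h\|_{B^{sp}_p(\HHH)}$.

(b) Let $1/2\le r<1$ and $G(x):=\ln(1/|x-e_1/r|)$.
On the circle, $G=\ln r+\sum_{k\ge1}k^{-1}r^k\cos k\theta$.
Up to the constant $\ln r$ this is a Poisson mean of $-\ln|1-e^{i\theta}|\in\BMO$, so $\|G\|_{\BMOH}\le c$.
If $2\le2^j\le1/(1-r)$ and $|\theta|\le2^{-j}$, then
\begin{equation*}
\Phi_j*G=\sum_k\varphi(k/2^{j-1})k^{-1}r^k\cos k\theta\ge c.
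\end{equation*}
Hence $\|G\|_{\cB_\tau}^\tau\ge c\ln\frac1{1-r}$, which tends to infinity as $r\to1$.
\end{proof}

Theorems~\ref{thm:B} and \ref{thm:counter} together prove \eqref{new-B} and disprove \eqref{conj} in every dimension.

\begin{rem}
The weight $n^s$ in Theorem~\ref{thm:inv} cannot be replaced by $n^\alpha$ with $\alpha<s$.
Indeed, applying such an estimate to the function from Theorem~\ref{thm:counter}$(a)$ would give a contradiction for large $n$.
Since the exponent $p$ in Theorem~\ref{thm:counter}$(a)$ is arbitrary, the same function also disproves, for $d\ge3$, the Bernstein inequality in the harmonic Hardy spaces conjectured in \cite[\S1]{IP2}.
\end{rem}

\end{document}
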